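# A short proof of Leitner's classification of Lorentzian twistor spinors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leitner's paper *Normal conformal Killing forms* culminates in a classification of Lorentzian manifolds with a twistor spinor. The existing proofs use the normal forms of skew-adjoint operators in signature $(2,n)$. We give a proof that needs only the kernel of one such operator. We also give a short proof of the decomposition theorem of the same paper. A few clauses of the original statements are false as printed. We prove corrected statements and give counterexamples to those clauses.

## 1. Introduction

Manifolds are connected and $n=\dim M\ge3$. A *scale* is a metric in the given conformal class. As in [L1]:

- a Lorentzian metric is *Brinkmann* if it has a parallel null vector field;
- it is *Einstein–Sasaki* if its cone $-dr^2+r^2g$ is Ricci-flat and Kähler;
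- it is *Fefferman* if its conformal holonomy lies in $\mathrm{SU}(1,n/2)$.

Let $(M,g)$ be a simply connected Lorentzian spin manifold with a twistor spinor $\varphi\not\equiv0$. Let $V$ be its Dirac current, $\alpha=g(V,\cdot)$ and $|V|^2=g(V,V)$. The *rank* $k$ is the largest integer with $\alpha\wedge(d\alpha)^k\not\equiv0$.

Let $M_0$ be the set where this form is nonzero. If $k=0$ and $|V|^2\not\equiv0$, let $M_0$ instead be the set where $V$ is timelike.

**Theorem 1** (cf. [L1, Theorem 5]). *The set $M_0$ is open and dense, and exactly one of the following holds.*

1. *$k=0$ and $|V|^2\equiv0$. Near each point of $M_0$ there is a Brinkmann scale in which $\varphi$ and $V$ are parallel.*
2. *$k=0$ and $|V|^2\not\equiv0$. There is a scale on $M_0$ which is locally $-dt^2+g_L$, with $g_L$ Riemannian. Either (a) $g_L$ is Ricci-flat and has a parallel spinor, or (b) $g_L$ is Einstein of positive scalar curvature and has a Killing spinor.*
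3. *$2k=n-1$. There is an Einstein–Sasaki scale on $M_0$. In it $\varphi$ is a sum of at most two Killing spinors, and some Killing spinor has timelike current of constant length.*
4. *$2k=n-2$. Then $M$ is Fefferman. It carries a twistor spinor whose current is null, nowhere zero and of rank $k$.*
5. *$0<2k<n-2$. Put $p=2k+1$ and $q=n-p$. There is a scale on $M_0$ which is locally a product $H^p\times L^q$. Here $H$ is Lorentzian Einstein–Sasaki of scalar curvature $-p(p-1)$, and $L$ is Riemannian Einstein of scalar curvature $q(q-1)$.*

   *The factors carry Killing spinors $\psi_H,\psi_L$, and $\psi_H\otimes\psi_L$ defines a twistor spinor. Its current has squared length $c^2(|W|^2-1)$, where $c\neq0$ is constant and $W$ is the vector field associated with the unit spinor $\psi_L$.*

If $\varphi$ has no singularities in the sense of [L1] and $\alpha$ has the same rank at every point, then $M_0=M$. We assume neither condition. Section 7 compares the statement with the printed one.

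### Previous proofs

The proof in [L1], developed further in [L3], has three main inputs.

- Boubel's normal forms for $\mathfrak{so}(2,n)$ [Bo], and the analysis in [L2] of which ones can come from a spinor.
- A splitting theorem for conformal holonomy, obtained through rescaling lemmas for decomposable conformal Killing forms. Armstrong [Ar] proved it in Riemannian signature using umbilic distributions.
- The study of null currents and of parallel null tractor subbundles; see [BL], [LN] and [Li1], [Li2].

Lischewski [Li1] related the cases to the Clifford annihilator of the spinor, an idea we also use. He takes the list of possible two-forms from [L3].

### What is new

- Lemma 5 replaces the normal forms. The operator $A$ attached to the spinor either has a null eigenvector, and can then be written down, or has positive definite kernel. In the second case the required complex structure is a function of $A$.
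- Lemma 2 treats parallel null subbundles by one application of Frobenius' theorem. The proof of this result in [Li2] takes ten or more steps.
- Proposition 3 gets the product metric, the Einstein equations and the splitting of the connection together, by projecting one null tractor.

We use no classification of orbits or holonomy groups, and no earlier structure theorem for twistor spinors.

## 2. Standard material

We use the facts in this section, the theorems of Frobenius and Ambrose–Singer, the local de Rham theorem, and elementary Clifford algebra.

**Tractors** [BEG], [BJ]. Let $g$ have any signature. Let $D$ be its Levi-Civita connection, and define $P$ by $\mathrm{Ric}=(n-2)P+(\operatorname{tr}P)\,\mathrm{id}$. The tractor bundle is
$$\mathcal T=\mathbb RX\oplus TM\oplus\mathbb RY .$$
Its metric extends $g$, with $X,Y$ null, orthogonal to $TM$, and $\langle X,Y\rangle=1$. Its metric connection is
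$$\nabla_vX=v,\qquad \nabla_vY=Pv,\qquad \nabla_vw=D_vw-g(Pv,w)X-g(v,w)Y. \tag{1}$$

The bundle, its metric and its connection are conformally invariant. The holonomy of $\nabla$ is the *conformal holonomy*. Passing to the scale $f^2g$, with $f>0$, replaces $X$ by $fX$. The new copy of $TM$ is the image of $\nabla(fX)$, and this determines the new $Y$.

The curvature $\Omega$ satisfies, for $u,v,w\in TM$ and $a\in\mathcal T$,
$$\Omega(u,v)X=0,\qquad \Omega(u,v)w+\text{cyclic}=0,\qquad \sum_j\langle\Omega(e_j,v)a,e^j\rangle=0. \tag{2}$$
Here $e_j,e^j$ are dual bases of $TM$. The last identity says that the Weyl and Cotton tensors are trace-free.

**Cones.** For $(H^m,g_H)$ and $\epsilon=\pm1$, let $C_\epsilon(H)=\mathbb R\xi\oplus TH$ be the orthogonal sum with $\langle\xi,\xi\rangle=\epsilon$ and connection
$$\nabla_v\xi=v,\qquad \nabla_vw=D_vw-\epsilon\,g_H(v,w)\,\xi. \tag{3}$$
Its pull-back to the cone $\epsilon\,dr^2+r^2g_H$ is the tangent bundle of the cone, with its Levi-Civita connection. The cone is Ricci-flat exactly when $\mathrm{Ric}_H=\epsilon(m-1)$.

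Our Clifford convention is $a\cdot a=-\langle a,a\rangle$. On spinors, (3) becomes $D_v+\frac\epsilon2\xi v$, and $v\bullet=\sqrt\epsilon\,\xi v$ is a Clifford multiplication of $TH$. So a parallel spinor of $C_\epsilon(H)$, taken to be a half-spinor if $m$ is odd, is a Killing spinor of $H$ with Killing number $-\sqrt\epsilon/2$. This is Bär's correspondence [Bä].

**Twistor spinors** [BFGK], [BJ]. Now let $g$ be Lorentzian and spin. The spinor bundle $S$ has a parallel Hermitian form $\langle\cdot,\cdot\rangle_S$, linear in the first argument, for which vectors act symmetrically. The current of a spinor $\chi$ is defined by $g(V_\chi,v)=-\langle v\chi,\chi\rangle_S$. The form $\langle v\,\cdot,\cdot\rangle_S$ is definite for timelike $v$. Hence $V_\chi$ is nonzero and causal whenever $\chi\ne0$.

The spinor bundle of $\mathcal T$ is $\mathcal S=S\oplus S$, with
$$v(\varphi,\chi)=(v\varphi,-v\chi),\qquad X(\varphi,\chi)=(0,\varphi),\qquad Y(\varphi,\chi)=(-2\chi,0), \tag{4}$$
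$$\nabla_v(\varphi,\chi)=\bigl(D_v\varphi+v\chi,\ D_v\chi+\tfrac12(Pv)\varphi\bigr). \tag{5}$$
Tractors act skew-symmetrically for the parallel Hermitian form
$$\Theta\bigl((\varphi,\chi),(\varphi',\chi')\bigr)=i\langle\varphi,\chi'\rangle_S-i\langle\chi,\varphi'\rangle_S .$$
These structures are conformally invariant. By the classical prolongation of the twistor equation, $(\varphi,\chi)\mapsto\varphi$ identifies parallel sections of $\mathcal S$ with twistor spinors.

## 3. Parallel subbundles

In this section the signature is arbitrary.

**Lemma 1.** *If $E\ne\mathcal T$ is a parallel subbundle, the closed set $\{X\in E\}$ has empty interior.*

*Proof.* If $X\in E$ on an open set, then (1) gives first $TM\subset E$ and then $Y\in E$. ∎

**Lemma 2.** *Let $N\subset\mathcal T$ be parallel and totally null. Near any point $x$ where $X\notin N^\perp$, there is a scale with $Y\in N$.*

*Proof.* Pull $\mathcal T$ back to $\mathbb R_+\times M$ and put $\theta=\nabla(tX)$, where $t$ is the coordinate on $\mathbb R_+$. By (1), $\theta$ maps each tangent space isomorphically onto $X^\perp$. Since $\Omega X=0$,
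$$\theta([u,v])=\nabla_u\theta(v)-\nabla_v\theta(u).$$
As $N^\perp$ is parallel, $F=\theta^{-1}(N^\perp)$ is involutive. Near $(1,x)$ it has constant rank, because $X\notin N$. It does not contain $\partial_t$, because $X\notin N^\perp$.

By Frobenius, some local hypersurface through $(1,x)$ is a union of leaves and is transverse to $\partial_t$. Write it as a graph $t=f$, and pass to the scale $f^2g$. Then $TM\supset N^\perp\cap X^\perp$.

Taking orthogonal complements gives $Y-sX\in N$ for some function $s$. This vector is null and has squared length $-2s$, so $s=0$. ∎

Scales are obtained from integral leaves in a similar spirit, on the Cartan bundle, in [DFMPZ].

**Proposition 3.** *Let $\mathcal T=E_1\oplus E_2$ be an orthogonal sum of parallel subbundles of ranks $n_i+1\ge1$. Write $X=X_1+X_2$. The set $M_*=\{\langle X_1,X_1\rangle\ne0\}$ is open and dense. It carries a scale which is locally a product $M_1^{n_1}\times M_2^{n_2}$ with*
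$$\mathrm{Ric}_{M_i}=\epsilon_i(n_i-1),\qquad \epsilon_1=-\epsilon_2=\pm1 .$$
*The bundle $E_i$ with its connection is the pull-back of $C_{\epsilon_i}(M_i)$, and*
$$X_i=\xi_i=\tfrac12X+\epsilon_iY. \tag{6}$$
*Conversely, the tractor bundle of every such product splits in this way.*

*Proof.* Suppose $\langle X_1,X_1\rangle=0$ on an open set. Differentiating gives $X_1\perp TM$, and also $X_1\perp X$. So $X_1\in\mathbb RX$, which means that $X\in E_1\cup E_2$ throughout that set. This contradicts Lemma 1.

On $M_*$ choose the scale in which $\xi_i:=X_i$ has squared length $\epsilon_i=\pm1$. Since $X$ is null, $\epsilon_1=-\epsilon_2$. Put $F_i=E_i\cap\xi_i^\perp$. Then $v=\nabla_v\xi_1+\nabla_v\xi_2\in F_1\oplus F_2$. By dimension $TM=F_1\oplus F_2$, and $\nabla_v\xi_i$ is the $F_i$-component of $v$.

The vector $\frac12(\epsilon_1\xi_1+\epsilon_2\xi_2)$ is null, is orthogonal to $TM$, and pairs to $1$ with $X$. So it is $Y$, which gives (6). Differentiating it shows that $P=\epsilon_i/2$ on $F_i$. Equivalently, $\mathrm{Ric}=\epsilon_i(n_i-1)$ on $F_i$.

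For a section $w$ of $F_i$, formula (1) now reads
$$\nabla_vw=D_vw-\epsilon_i\,g(v,w)\,\xi_i .$$
Hence $F_i$ is $D$-parallel, the metric is locally a product, and the connection on $E_i$ is (3).

Conversely, such a product has $P=\epsilon_i/2$ on $TM_i$. Define $\xi_i$ by (6). Then (1) restricts to (3) on $\mathbb R\xi_i\oplus TM_i$. ∎

The equation $X=\xi_1+\xi_2$ is the tractor counterpart of the product-of-cones ambient metric of [GL].

The next lemma is due to Leitner [L4] for complex structures, and to Čap and Gover [CG] for skew endomorphisms. The proof below is pointwise.

**Lemma 4.** *Every parallel endomorphism $J$ of $\mathcal T$ satisfies $\operatorname{tr}(J\,\Omega(u,v))=0$.*

*Proof.* The operator $J\Omega(u,v)=\Omega(u,v)J$ kills $X$ and has image in $X^\perp$. So its trace is $\sum_j\langle J\Omega(u,v)e_j,e^j\rangle$. By (2) this equals
$$\sum_j\langle\Omega(e_j,v)Ju-\Omega(e_j,u)Jv,\;e^j\rangle=0. \qquad ∎$$

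## 4. The two-form of a spinor

Let $g$ be Lorentzian, so that $\mathcal T$ has index two. For $0\ne\psi=(\varphi,\chi)\in\mathcal S_x$, define a two-form $\omega$ and a skew operator $A$ by
$$\omega(a,b)=\langle Aa,b\rangle=\operatorname{Im}\Theta(a\psi,b\psi).$$
The Clifford relation gives
$$\Theta(a\psi,b\psi)=\Theta(\psi,\psi)\langle a,b\rangle+i\langle Aa,b\rangle. \tag{7}$$
Write $V=V_\varphi$. From (4),
$$\omega(X,v)=g(V,v),\qquad\text{so}\qquad AX\in V+\mathbb RX,\qquad |V|^2=\langle AX,AX\rangle. \tag{8}$$

Put $K=\ker A$ and $N=\{a:a\psi=0\}$. Then $N$ is a totally null subspace of $K$. We write $(a\wedge b)z=\langle a,z\rangle b-\langle b,z\rangle a$.

**Lemma 5.** *One of the following holds.*

- **(I)** *$A=\ell\wedge y\ne0$, where $\ell$ is null and $y\perp\ell$ is causal. Moreover $N=\operatorname{span}(\ell,y)$ if $y$ is null, and $N=\mathbb R\ell$ if $y$ is timelike.*
- **(II)** *$K$ is positive definite (possibly zero), and $A$ has no nonzero real eigenvalue.*

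*In neither case does $K$ contain a timelike vector.*

*Proof.* The map $\psi\mapsto A$ is equivariant under the connected spin group of $\mathcal T_x$. This group is transitive on null lines, so we may take any given null line to be $\mathbb RX$.

Suppose $A$ has a real null eigenvector, and take it to be $X$. By (8), $V=0$, so $\varphi=0$ and $X\psi=0$. Thus every null eigenvector lies in $N$.

For $\psi=(0,\chi)$, formula (4) gives $\omega(u,v)=0$ and $\omega(Y,v)=-2g(V_\chi,v)$. Hence
$$A=-2X\wedge V_\chi,\qquad K=\mathbb RX\oplus\{v\in T_xM:v\perp V_\chi\}.$$
So $K$ is positive semidefinite, and $N$ is its set of null vectors. This is (I).

Now suppose there is no real null eigenvector. An eigenvector of a skew operator with nonzero real eigenvalue is null, so there is no such eigenvalue. Also $K$ has no nonzero null vector.

If $a\in K$ were timelike, we could assume $X\perp a$, since $a^\perp$ is Lorentzian. Then $a\in v+\mathbb RX$ with $v$ timelike, and $g(V,v)=\omega(X,a)=0$. This forces $\varphi=0$, so $X\in K$, a contradiction. This is (II). ∎

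If $\psi$ is a parallel section, then $A$, $K$ and $N$ are parallel. In particular the type is the same at every point.

**Lemma 6.** *Let $\psi$ be parallel and $\alpha_x\ne0$. The rank $k_x$ of $\alpha$ at $x$ satisfies*
$$2k_x+2=\begin{cases}\operatorname{rank}A&\text{if }X\notin\operatorname{im}A,\\ \operatorname{rank}A-2&\text{if }X\in\operatorname{im}A.\end{cases}$$

*Proof.* By (8) and (1), $\alpha=(\iota_X\omega)|_{TM}$ and $d\alpha=2\omega|_{TM}$. So $\alpha\wedge(d\alpha)^j\ne0$ exactly when $\iota_X\omega^{j+1}$ is nonzero on $X^\perp$. Since $X$ is not in the kernel of $\omega|_{X^\perp}$, we get $2k_x+2=\operatorname{rank}(\omega|_{X^\perp})$.

Restricting a two-form to a hyperplane lowers its rank by two if the hyperplane contains its kernel, and preserves the rank otherwise. Finally, $K\subset X^\perp$ means $X\in\operatorname{im}A$. ∎

## 5. Proof of Theorem 1

Let $\psi=(\varphi,\chi)$ be the parallel section belonging to $\varphi$.

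### Type (I): cases 1 and 2(a)

Here $A$ has rank two, so $k=0$. By (8),
$$|V|^2=\langle\ell,X\rangle^2\langle y,y\rangle .$$
If $y$ is timelike, $V$ is timelike exactly where $X\notin N^\perp$.

If $y$ is null, then $|V|^2\equiv0$, and $V$ vanishes exactly where $X\in N$. This is equivalent to $X\in N^\perp$, because $N$ is then a maximal totally null subspace.

In both cases $M_0=\{X\notin N^\perp\}$, which is dense by Lemma 1. Lemma 2 gives local scales on $M_0$ with $Y\psi=0$, that is, with $\chi=0$. By (5), $\varphi$ is parallel, and hence so is $V$. For null $y$ this is case 1.

For timelike $y$ we have $N=\mathbb RY$. So $Pv=\nabla_vY\in N\cap TM=0$, and the scale is Ricci-flat. Since $V$ has constant length, the scale is a constant multiple of $-g/|V|^2$, which is defined on all of $M_0$. The parallel field $V$ splits it locally as $-dt^2+g_L$, and $\varphi$ restricts to a parallel spinor on the slices. This is case 2(a).

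### Type (II): the remaining cases

Put $E=\operatorname{im}A=K^\perp$. Then $\mathcal T=E\oplus K$, and $E$ has index two. The spinor $\varphi$ has no zeros, since $X\notin K$.

If $K=0$, Lemma 6 gives $2k=n-2$ and $M_0=M$.

If $K\ne0$, Lemmas 1 and 6 give
$$2k=n-\dim K,\qquad M_0=\{X\notin E\}.$$
For $k=0$ both sets equal $M$: the plane $E$ is then negative definite, so $V$ is timelike by (8).

Since $K$ is definite, $M_0$ is the set $M_*$ of Proposition 3. On it we use the scale of that proposition. We write $X=\xi+\eta$, with $\xi\in E$ unit timelike and $\eta\in K$ unit spacelike.

**The complex structure.** The operator $A|_E$ has no real eigenvalue. Thus $E\otimes\mathbb C=E^+\oplus E^-$, where $E^\pm$ is the sum of the generalized eigenspaces with $\pm\operatorname{Im}\lambda>0$.

These subbundles are parallel and complex conjugate. They are totally null, because generalized eigenspaces for $\lambda$ and $\mu$ are orthogonal unless $\lambda+\mu=0$. Therefore $J=\pm i$ on $E^\pm$ defines a parallel orthogonal complex structure on $E$.

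If $\dim K=2$, then $K$ is orientable because $M$ is simply connected. In that case extend $J$ by a quarter turn on $K$, and replace $(E,K)$ by $(\mathcal T,0)$ from now on.

Apply Lemma 4 to $J\oplus0$. It shows that the curvature of $E$ takes values in $\mathfrak{su}(E,J)$.

**A distinguished spinor.** In an irreducible Clifford module of $E$, the solutions of
$$(Je)\psi'=i\,e\psi'\qquad\text{for all }e\in E \tag{9}$$
form a line of half-spinors, the vacuum line of the Fock model. The algebra $\mathfrak{su}(E,J)$ preserves this line. It acts trivially on it, being semisimple or zero. So the vacuum lines form a flat line bundle.

Suppose a nonzero parallel section $\psi'$ of $\mathcal S$ satisfies (9). Denote its operator by $A'$ and its current by $V'$, and put $c=\Theta(\psi',\psi')$. Take real parts in $\Theta((Je)\psi',a\psi')=i\,\Theta(e\psi',a\psi')$ and use (7). This gives
$$A'e=-c\,Je\qquad(e\in E). \tag{10}$$
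Since $E$ contains timelike vectors, Lemma 5 shows that $c\ne0$.

If $\dim K\le1$, the fibres of $\mathcal S$ are irreducible Clifford modules of $E$. As $M$ is simply connected, such a $\psi'$ then exists on all of $M$. It has $A'=-cJ\oplus0$.

**Case 4: $K=0$.** The holonomy group is connected, so by Ambrose–Singer it lies in $\mathrm{SU}(1,n/2)$. By (8) and (10), $V'$ is null and nowhere zero. By Lemma 6 it has rank $(n-2)/2$.

**Case 3: $\dim K=1$.** By Proposition 3, the scale on $M_0$ has $\mathrm{Ric}=-(n-1)$, and $E=C_{-1}(M_0)$. So $J$ makes it Einstein–Sasaki.

The tractor $\eta=\frac12X+Y$ is parallel, and $\eta^2=-1$ on $\mathcal S$. Consider a parallel section $(\varphi_1,\chi_1)$ on which $\eta$ acts by $\pm i$. By (4), $-2\chi_1=\pm i\varphi_1$, and then (5) gives
$$D_v\varphi_1=\pm\tfrac i2\,v\varphi_1 .$$
Decomposing $\psi$ under $\eta$ therefore writes $\varphi$ as a sum of at most two Killing spinors.

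Since $\eta$ anticommutes with $E$, it preserves the line (9). So $\psi'$ gives a Killing spinor, and $|V'|^2=-c^2$.

**Cases 5 and 2(b): $\dim K\ge3$.** Proposition 3 gives local products $H^{2k+1}\times L$ with the stated Einstein constants. Take the factors contractible. The structure $J$ on $E=C_{-1}(H)$ makes $H$ Einstein–Sasaki. For $k=0$ its metric is $-dt^2$.

Since $E$ has even rank, $\mathcal S=\Delta_E\otimes\Delta_K$, where the factors are the spinor bundles of $C_{-1}(H)$ and $C_1(L)$. Here $e\in E$ acts as $e\otimes1$, and $z\in K$ acts as $\Gamma\otimes z$, with $\Gamma$ the chirality operator.

Let $\psi_H$ be a nonzero parallel section of the vacuum line in $\Delta_E$. To find $\psi_L$, restrict $\psi$ to a slice $\{x\}\times L$ and expand it in a basis of $(\Delta_E)_x$. The coefficients are parallel sections of $\Delta_K$, not all zero. Choose a unit parallel section $\psi_L$, a half-spinor if $\dim K$ is even.

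By Section 2, $\psi_H$ and $\psi_L$ are Killing spinors. The section $\psi'=\psi_H\otimes\psi_L$ is parallel, so it defines a twistor spinor. It satisfies (9).

It remains to compute its current. Vectors of $K$ act skew-symmetrically for the Hermitian form $\Theta(\psi_H\otimes\cdot\,,\psi_H\otimes\cdot)$. By Schur's lemma, this form is $c$ times the standard positive form on $\Delta_K$. So for $v\in TL$,
$$\langle A'\eta,v\rangle=\operatorname{Im}\Theta(\eta v\psi',\psi')=c\operatorname{Im}\langle v\bullet\psi_L,\psi_L\rangle=:c\,g_L(W,v).$$
The last equality is the usual definition of the vector field $W$ of $\psi_L$. Thus $V'=c(W-J\xi)$ and $|V'|^2=c^2(|W|^2-1)$. This proves Theorem 1. ∎

## 6. The decomposition theorem

Proposition 3 also yields the other principal result of [L1], in any signature. A *normal conformal Killing form* is a form $\beta_-=(\iota_X\beta)|_{TM}$, where $\beta$ is a parallel form on $\mathcal T$.

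**Theorem 2** (cf. [L1, Proposition 4 and Theorem 2]). *Let $\mathcal T=E_1\oplus\dots\oplus E_\nu$, with $\nu\ge2$, be an orthogonal sum of parallel subbundles of ranks $n_i+1\ge1$. Each point of an open dense set has a neighbourhood $U=B^{\nu-2}\times\prod M_i^{n_i}$ with the following properties.*

1. *There is a scale $g_B+\sum r_i^2g_i$. The $r_i$ are positive functions on $B$, and $\mathrm{Ric}_{g_i}=\epsilon_i(n_i-1)$ with $\epsilon_i=\pm1$.*
2. *The conformal holonomy of $U$ is $\prod\mathrm{Hol}\,C_{\epsilon_i}(M_i)$.*
3. *Every parallel form on $\mathcal T|_U$ is a sum of wedge products of parallel forms on the $E_i$.*
4. *If $\beta$ is a parallel $(j+1)$-form on $E_i$, then $\beta_-=r_i^{j+1}\gamma$ for a special Killing form $\gamma$ of $g_i$:*
$$D_v\gamma=\tfrac1{j+1}\iota_vd\gamma,\qquad D_vd\gamma=-\epsilon_i(j+1)\,v^\flat\wedge\gamma .$$

*The restricted conformal holonomy group of $M$ is the product of its restrictions to the $E_i$.*

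For $n_i\ge3$, the group $\mathrm{Hol}\,C_{\epsilon_i}(M_i)$ is the conformal holonomy of $g_i$. This is the converse in Proposition 3, with one factor a point.

*Proof.* Apply Proposition 3 to each splitting $E_i\oplus E_i^\perp$. On an open dense set we get $X=\sum r_i\xi_i$ with $r_i>0$, where the unit sections $\xi_i$ do not depend on the scale. We also get local projections $\pi_i$ to Einstein manifolds $M_i$, with $E_i=\pi_i^*C_{\epsilon_i}(M_i)$.

Choose the scale with $r_1=1$. Then $r=(r_i)$ takes values in the quadric $Q=\{r_1=1,\ \sum\epsilon_ir_i^2=0\}$, and
$$g=\langle\nabla X,\nabla X\rangle=\sum\epsilon_i\,dr_i^2+\sum r_i^2\,\pi_i^*g_i .$$
Since $g$ is nondegenerate, $(r,\pi_1,\dots,\pi_\nu)$ is an immersion into $Q\times\prod M_i$. This manifold has dimension $n$, so the map is a local diffeomorphism. This proves 1 and 2.

The invariants of a product group acting factorwise on $\bigotimes\Lambda E_i^*$ are the tensor product of the invariants. This proves 3.

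For 4, put $\gamma=(\iota_{\xi_i}\beta)|_{TM_i}$ and $\delta=\beta|_{TM_i}$ on $C_{\epsilon_i}(M_i)$. By (3), $\nabla\beta=0$ reads
$$D_v\gamma=\iota_v\delta,\qquad D_v\delta=-\epsilon_i\,v^\flat\wedge\gamma .$$
The first equation gives $d\gamma=(j+1)\delta$. Also $\beta_-=\beta(X,\nabla X,\dots,\nabla X)=r_i^{j+1}\gamma$.

Finally, on the dense set, the $E_i$-block of each curvature operator is itself a curvature operator. The last assertion follows by continuity and Ambrose–Singer. ∎

## 7. Comparison with the printed statements

Product decompositions can only be local, since the hypotheses pass to simply connected open subsets. The other changes to [L1] are forced by the following examples. The proofs above do not use this section.

**Alternative 2(b) is missing from [L1].** Let $L$ be the homogeneous nearly Kähler $S^3\times S^3$, whose cone has holonomy $G_2$ [Br]. By Proposition 3, $-dt^2+g_L$ has conformal holonomy $G_2$, acting on $\mathbb R^{2,0}\oplus\mathbb R^7$.

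This group fixes a spinor. Its only invariant two-forms are multiples of the area form of the negative plane. So $k=0$ and $V$ is timelike. A Ricci-flat scale would make $Y$ a parallel null tractor. There is none, even locally, since the metric is analytic.

**Cases 3, 4 and 5.** Let $M=H\times L$, where $H$ is the universal cover of five-dimensional anti-de Sitter space and $L$ is $\mathbb R$ or $S^2$. Both cone bundles are flat.

Fix an orthogonal complex structure $J$ on $C_{-1}(H)=\mathbb R^{2,4}$. Let $u_\pm$ be vacuum spinors for $\pm J$. For parallel spinors $\tau_\pm$ of $C_1(L)$, put
$$\psi=u_+\otimes\tau_++u_-\otimes\tau_- .$$
This spinor is $\mathrm{SU}(1,2)$-invariant, so $A=c_0J\oplus A_L$.

The spin lift of $J$ has distinct imaginary eigenvalues on $u_+$ and $u_-$. So there are no cross terms in $A_L$, and as in Section 5,
$$A_L=c_+\mu(\tau_+)+c_-\mu(\tau_-),\qquad c_\pm\ne0,\qquad \mu(\tau)(z,z')=\operatorname{Im}\langle z\tau,z'\tau\rangle .$$
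The map $\mu$ is onto. For $\mathfrak{so}(2)$ it is the difference of the squared norms of the two half-spinors, and for $\mathfrak{so}(3)$ it is the Hopf map. We can therefore arrange $|c_0|=1$, with $A_L$ either zero or small and nonzero.

- *Take $L=\mathbb R$ and $A_L=0$.* Then $n=6$, $k=2$, and $V$ is timelike. So in case 4 the given spinor need not have null current, contrary to [L1].

  The clause $(d\alpha)^{n/2}\ne0$ also fails here, in the product scale. It depends on the scale. It always holds in a suitable scale near a point of $M_0$, because
  $$(d(f\alpha))^{k+1}=f^{k+1}(d\alpha)^{k+1}+(k+1)f^k\,df\wedge\alpha\wedge(d\alpha)^k .$$

- *Take $L=S^2$ and $A_L=0$.* Then $n=7$ and $k=2$, so case 5 occurs with $q=2$. On a surface, $W=0$ means that $\psi_L$ is a half-spinor at each point, which the Killing equation forbids. So the assertion $W=0$ of [L1] can fail. Whenever it holds, our formula gives the constant negative length asserted there.

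- *Take $L=S^2$ and $A_L$ a rotation of small speed $b\ne0$.* Then $n=7$ and $k=3$. With $\vartheta$ the polar angle, $|V|^2=-1+b^2\sin^2\vartheta<0$.

  The Einstein scales are $\sigma^{-2}g$ with $\sigma=\langle X,I\rangle$ and $I$ parallel [BEG]. Here $\sigma$ is a linear function of $\xi$ plus a linear function of $\eta$. Every such $\sigma$ has a zero, so $M_0$ cannot be replaced by $M$ in case 3.

  No such $\sigma$ equals $(1-b^2\sin^2\vartheta)^{1/2}$ on an open set. So the current of the given spinor has constant length in no Einstein scale, contrary to [L1]. Later accounts, such as [dM], already state case 3 with a sum of Killing spinors.

**The decomposition theorem.** The factor $B$ is omitted in [L1]. It is needed for $\nu\ge3$, since $\sum n_i=n+2-\nu$.

Wedge products are also omitted there. To see that they are needed, take $\beta=\omega_1\wedge\omega_2$ on the flat model, where $\omega_1,\omega_2$ are Kähler forms of $\mathbb R^{2,2}$ and $\mathbb R^6$. The quadratic form $\langle\iota_a\beta,\iota_a\beta\rangle$ equals $3\langle a,a\rangle$ on the first summand and $2\langle a,a\rangle$ on the second. So the stabilizer of $\beta$ preserves both summands. It acts irreducibly on each, since it contains $\mathrm U(1,1)\times\mathrm U(3)$. But $\beta$ is not a sum of forms on the summands.
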